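\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}^{2}}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Exotic genus-$3$ Lefschetz fibrations]
{Exotic genus-$3$ Lefschetz fibrations with $b_2^+=3$\\ from one building block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R55, 57R17}

\begin{abstract}
We give a short proof of Altun\"oz's theorem that minimal symplectic exotic copies of $3\CP^2\#q\CPb$, for $q=13,\ldots,19$, occur as total spaces of genus-$3$ Lefschetz fibrations. We use a single fibration on a ruled surface, defined by an explicit equation. One fiber sum of this fibration with itself admits six successive lantern substitutions, which give $q=18,\ldots,13$. A second gluing gives $q=19$.
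\end{abstract}

\maketitle

\section{Introduction}

The theorems of Donaldson~\cite{Don} and Gompf~\cite{GS} allow symplectic $4$-manifolds to be studied through factorizations of the identity into positive Dehn twists. Several constructions of exotic $4$-manifolds have been carried out in these terms. Endo and Gurtas~\cite{EG} showed that a lantern substitution in such a factorization is a rational blowdown. Akhmedov and Park~\cite{AP} used this to produce exotic genus-$2$ fibrations with $b_2^+=3$. Baykur and Korkmaz~\cite{BK} produced further ones as twisted fiber sums of small fibrations. In genus $3$, Baykur, Hayano and Monden~\cite{BHM} obtained the cases $q=16,\ldots,19$ of the following theorem, and Altun\"oz proved it in full.

\begin{theorem}[{\cite[Theorem 1.1]{Al}}]\label{main}
For every integer $q$ with $13\le q\le 19$, some genus-$3$ Lefschetz fibration over $\mathbb S^2$ has as its total space a minimal symplectic $4$-manifold that is homeomorphic, but not diffeomorphic, to $3\CP^2\#q\CPb$.
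\end{theorem}

The proof in~\cite{Al} uses two building blocks. One is the genus-$3$ fibration of Cadavid and Korkmaz~\cite{Ca,Ko}, and the other is assembled from lifts of Matsumoto's genus-$2$ relation~\cite{Ma}. Three different fiber sums of these blocks are formed. Their fundamental groups are computed from words in the surface group, which are read off from drawings of the vanishing cycles.

Our proof has one block and needs no drawings, presentations or signature formulas for relations. The block is a double cover of the product of an elliptic curve and a line. It is visibly a ruled surface, which determines its signature and its fundamental group. Simple connectivity of the fiber sums then follows from one intersection number. The main observation concerns four curves that cut the fiber into two four-holed spheres. In our fiber sum, Hurwitz moves can trade a twist about any of the first three curves for a twist about another of the three (Lemma~\ref{exchange}). This makes room for six lantern substitutions in a single word.

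Several ingredients come from earlier work. The plan of summing fibrations on ruled surfaces and then substituting lanterns is that of~\cite{BK,Al}. Both lantern configurations that we use appear in~\cite{Al}, and a sequence of seven lantern substitutions inside a genus-$3$ multitwist appears in~\cite{BHM}. Our block is modelled on the Cadavid--Korkmaz fibration and has the same numerical invariants, but we use no identification between the two. Branched cover descriptions of fibrations of this kind are well known~\cite{Ma,FS}; see~\cite{AS} for a recent application to rational blowdowns. For minimality we quote the general theorems of Usher and Dorfmeister, as does~\cite{Al}. The higher genus results of~\cite{Al} are not considered here.

Section~\ref{S2} fixes notation and states the results that we quote. Section~\ref{S3} constructs the fibrations, and Section~\ref{S4} identifies their total spaces.

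\section{Preliminaries}\label{S2}

\subsection{Lefschetz fibrations and monodromy}
We refer to~\cite{FM,GS} for this material. Let $\Sigma$ be the closed oriented surface of genus $3$. Curves on $\Sigma$ are simple, closed and essential, and $t_c$ is the right-handed twist about $c$. Two curves are \emph{dual} if they meet transversely in exactly one point. Mapping classes preserve orientation and are composed from right to left.

A \emph{positive factorization} is a nonempty word $W=t_{a_1}\cdots t_{a_n}$ that equals $1$ in $\Mod(\Sigma)$. It defines a relatively minimal Lefschetz fibration $X(W)\to\mathbb S^2$ with vanishing cycles $a_i$. The total space is symplectic and has Euler characteristic $n-8$. Several critical points may share a fiber, since a small perturbation separates them.

We write $W^\phi$ for the word obtained by replacing each $a_i$ by $\phi(a_i)$. The product of two positive factorizations defines a fiber sum, and signatures add under this operation.

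We write $\sim$ for equivalence under the Hurwitz moves $t_at_c\sim t_{t_a(c)}t_a$, which do not change the fibration. For every positive word $Q$, repeated moves give
\begin{equation}\label{hurwitz}
Q\,t_c\sim t_{Q(c)}\,Q\qquad\text{and}\qquad t_c\,Q\sim Q^{t_c}\,t_c .
\end{equation}

Let $G(W)$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of the vanishing cycles. This is the fundamental group of the complement of a regular fiber, so it is invariant under Hurwitz moves. It surjects onto $\pi_1(X(W))$, and the surjection is an isomorphism if there is a section.

\subsection{Lantern relation}
A four-holed sphere in $\Sigma$ with boundary curves $\delta_1,\ldots,\delta_4$ contains curves $x_1,x_2,x_3$ such that $x_k$ bounds a pair of pants with $\delta_k$ and $\delta_4$, and
\[
t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}=t_{x_1}t_{x_2}t_{x_3}.
\]
By change of coordinates, the boundary curves may be numbered in any order, and $x_1$ may be any curve in the four-holed sphere that bounds a pair of pants with $\delta_1$ and $\delta_4$. A \emph{lantern substitution} replaces the left side by the right side in a positive factorization.

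\begin{lemma}\label{pi1lantern}
Let $W'$ be obtained from $W$ by a lantern substitution, and suppose that some $\delta_i$ is still a vanishing cycle of $W'$. If $G(W)=1$, then $G(W')=1$.
\end{lemma}

\begin{proof}
Every other $\delta_j$ bounds a pair of pants with $\delta_i$ and some $x_k$, so it is trivial in $G(W')$. Hence $G(W')$ is a quotient of $G(W)$.
\end{proof}

\subsection{Fiber sums, rational blowdowns and minimality}
A symplectic $4$-manifold is \emph{minimal} if it contains no smoothly embedded sphere of square $-1$. It is equivalent to exclude only symplectic spheres of square $-1$~\cite{Ta,Li}. We quote three results.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Usher~\cite[Corollary 1.2]{Us}; see also~\cite{Ba})} If $W$ and $W'$ are positive factorizations, then $X(WW')$ is minimal.
\item[(ii)] \textup{(Endo--Gurtas~\cite[Theorem 3.1]{EG})} If $W'$ is obtained from $W$ by a lantern substitution, then $X(W')$ is the rational blowdown of $X(W)$ along a sphere of square $-4$. In particular, $\sigma(X(W'))=\sigma(X(W))+1$.
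\item[(iii)] \textup{(Dorfmeister~\cite{Dor})} The rational blowdown of a minimal symplectic $4$-manifold along a symplectic sphere of square $-4$ is minimal.
\end{enumerate}
\end{theorem}

When the four critical points of the lantern are placed in one fiber, the sphere in (ii) is a component of that fiber. It is therefore symplectic for a suitable form on $X(W)$~\cite{Go}. Thus (ii) and (iii) show that \emph{lantern substitutions preserve minimality}.

\section{Construction of genus-$3$ Lefschetz fibrations}\label{S3}

Fix disjoint curves $c_1,c_2,c_3,c_4$ that cut $\Sigma$ into two four-holed spheres $S$ and $S'$, each bounded by all four curves. Such a configuration is unique up to orientation-preserving diffeomorphism, and every permutation of the $c_i$ is induced by a mapping class. We abbreviate $t_{c_i}$ to $t_i$.

\subsection{A fibration on a ruled surface}

\begin{proposition}\label{block}
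There is a positive factorization
\[
V=Q_1Q_2\,t_3^4t_4^4,
\]
where $Q_1$ and $Q_2$ are words of length four, with the following properties.
\begin{enumerate}
\item[(a)] Each of the mapping classes $Q_1,Q_2$ exchanges $c_1$ with $c_2$ and fixes $c_3$ and $c_4$.
\item[(b)] Some vanishing cycle $b$ of $V$ is dual to $c_3$ and disjoint from $c_2$.
\item[(c)] The signature of $X(V)$ is $-8$.
\item[(d)] The group $G(V)$ is abelian. It is generated by $c_1$ together with any curve $d$ that is dual to $c_1$ and disjoint from $c_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be the smooth projective elliptic curve
\[
w^2=(u-1)(u-2)(u-3)(u-4),
\]
and let $p_3,p_4\in E$ be the two poles of $u$. Let $s$ be the coordinate on $\CP^1$. Define $Y$ to be the minimal resolution of the normal double cover of $E\times\CP^1$ given by
\begin{equation}\label{cover}
y^2=(u-1)(u-2)(u-s^2).
\end{equation}
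The function $(u-1)(u-2)$ has even divisor on $E$. Hence the branch curve is the union of $\{u=s^2\}$ and $\{p_3,p_4\}\times\CP^1$. We show that $s\colon Y\to\CP^1$ is the required fibration.

\smallskip
\emph{Step 1: the singular fibers.}
If $s^2\notin\{1,2,3,4,\infty\}$, the fiber is a double cover of $E$ with four branch points, so it is smooth of genus $3$.

If $s^2=j\in\{1,2,3,4\}$, two of the branch points collide. Near the collision we may write $u=j+\zeta^2$, and after rescaling $y$ the equation becomes $s^2-j=\zeta^2-y^2$. This is a Lefschetz critical point. Its fiber is irreducible, because it is still ramified over $p_3$ and $p_4$. We obtain eight such fibers.

Over $s=\infty$ the cover is unramified away from $p_3$ and $p_4$. Near $(p_i,\infty)$ use the coordinates $v=1/u$ and $r=1/s$. After rescaling $y$, equation~\eqref{cover} becomes $y^2=v(v-r^2)$, or
\[
\xi\eta=r^4,\qquad\text{where }\ \xi,\eta=2v-r^2\pm2y .
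\]
The minimal resolution of this $A_3$ singularity inserts a chain of three spheres. On it $r$ has four Lefschetz critical points, and their vanishing cycles are parallel to the core of the annulus $\xi\eta=r^4$, for fixed $r\ne0$. When $r>0$, this core is the circle lying over the arc $0\le v\le r^2$, that is, over $s^2\le u\le\infty$.

\smallskip
\emph{Step 2: the curves.}
Let $F$ be the fiber over $s=3$, with its double covering $\pi\colon F\to E$. Consider the following subsets of $E$:
\begin{itemize}
\item the nonseparating circle $\gamma=u^{-1}[1,2]$;
\item the arc $\beta=u^{-1}[4,9]$;
\item the two arcs $\alpha_3\ni p_3$ and $\alpha_4\ni p_4$ that make up $u^{-1}[9,\infty]$.
\end{itemize}
The three arcs end at branch points of $\pi$, so
\[
b=\pi^{-1}(\beta),\qquad c_3=\pi^{-1}(\alpha_3),\qquad c_4=\pi^{-1}(\alpha_4)
\]
are circles. The function $z=y/w$ satisfies
\begin{equation}\label{z}
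z^2=\frac{u-s^2}{(u-3)(u-4)} .
\end{equation}
For $s=3$ the right side has two distinct square roots on $1\le u\le2$. They split $\pi^{-1}(\gamma)$ into two circles $c_1$ and $c_2$, each mapped homeomorphically onto $\gamma$.

The complement of $\gamma\cup\alpha_3\cup\alpha_4$ in $E$ is a four-holed sphere. The cubic $(u-1)(u-2)(u-9)$ has a single-valued square root off the slits $[1,2]$ and $[9,\infty]$, and this root changes sign across each slit. So $F\setminus\bigcup c_i$ consists of two four-holed spheres, and each $c_i$ borders both. We may therefore identify $(F,c_1,\ldots,c_4)$ with the configuration fixed above.

The curve $b$ misses $c_2$, and it meets $c_3$ only over the common endpoint of $\beta$ and $\alpha_3$. There $y$ is a local coordinate, in which $c_3$ is the real axis and $b$ is the imaginary axis. Thus $b$ is dual to $c_3$.

\smallskip
\emph{Step 3: the monodromy.}
The half-disc $D=\{|s|\le3,\ \operatorname{Re}s\ge0\}$ contains the four positive critical values. Choose vanishing paths from $s=3$ as follows: four paths in $D$, one of which is the segment $[2,3]$; four consecutive paths outside $D$ to the negative critical values; and the ray $[3,\infty]$.

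By Step 1 the ray contributes $t_3^4t_4^4$. The monodromy factorization is therefore $V=Q_1Q_2t_3^4t_4^4$, where one of the $Q_i$ is the monodromy along $\partial D$. As $s$ moves from $3$ to $2$, the endpoints of $\beta$ collide along $\beta$. So $b$ is a vanishing cycle, which proves (b).

The fiber depends only on $s^2$. As $s$ traverses $\partial D$, the value $s^2$ goes once around the circle of radius $9$, with a detour along $[-9,0]$ and back that we may ignore. Along this circle, follow $c_3\cup c_4$ as the preimage of the radial ray from $u=s^2$ to $u=\infty$. Its two components are distinguished by the points $p_3$ and $p_4$, so each returns to itself. Follow $c_1\cup c_2$ as the preimage of $\gamma$. Since $s^2$ winds once around $[1,2]$, the two square roots of~\eqref{z} are exchanged, and so are $c_1$ and $c_2$.

This proves (a) for one of the $Q_i$. It follows for the other because $Q_1Q_2=t_3^{-4}t_4^{-4}$ fixes every $c_i$.

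\smallskip
\emph{Step 4: the total space.}
A general fiber of the other projection $Y\to E$ is a double cover of $\CP^1$ branched at two points, hence a sphere. So $Y$ is a blow-up of a $\CP^1$-bundle over $E$~\cite[Chapter III]{Be}. It follows that $e(Y)+\sigma(Y)=0$ and that $\pi_1(Y)\to\pi_1(E)$ is an isomorphism. Since $e(Y)=16-8=8$, we obtain (c).

The proper transform of the ramification curve over $\{p_3\}\times\CP^1$ is a section of $s$. Hence $\pi$ induces an isomorphism $G(V)\cong\pi_1(E)=H_1(E)$. If $d$ is dual to $c_1$ and misses $c_2$, then the loop $\pi(d)$ crosses $\gamma=\pi(c_1)$ exactly once. These two loops thus form a basis of $H_1(E)$, which proves (d).
\end{proof}

\subsection{Simply connected fiber sums}

\begin{lemma}\label{sum}
Let $\phi$ be a mapping class with $\phi(c_3)=c_1$ and $\phi(c_2)=c_2$. Then $G(VV^\phi)=1$, and $X(VV^\phi)$ is minimal, with $e=24$ and $\sigma=-16$.
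\end{lemma}

\begin{proof}
The curves $c_1=\phi(c_3)$ and $d=\phi(b)$ are vanishing cycles of $V^\phi$. By Proposition~\ref{block}(b), $d$ is dual to $c_1$ and disjoint from $c_2$. By Proposition~\ref{block}(d), these two curves generate $G(V)$, so $G(VV^\phi)=1$. The word has length $32$, the signatures add, and minimality is Theorem~\ref{quoted}(i).
\end{proof}

\subsection{Six lantern substitutions}
Let $\psi$ be a mapping class that exchanges $c_1$ with $c_3$ and fixes $c_2$ and $c_4$. Put $W_0=VV^\psi$. Since $V^\psi=1$ in $\Mod(\Sigma)$, the first move in~\eqref{hurwitz} gives
\begin{equation}\label{W0}
W_0\sim Q_1Q_2\,V^\psi\,t_3^4t_4^4\sim Q_1Q_2Q_1^\psi Q_2^\psi\;t_1^4t_3^4t_4^8 .
\end{equation}
Call a word \emph{admissible} if it is obtained from $Q_1Q_2Q_1^\psi Q_2^\psi$ by conjugating each of the four factors by some product of the $t_i^{\pm1}$. Such conjugations do not change how a factor permutes the $c_i$. So the first two factors of an admissible word induce the transposition $(c_1\,c_2)$, and the last two induce $(c_2\,c_3)$.

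\begin{lemma}\label{exchange}
If $P$ is admissible and $i,j\in\{1,2,3\}$, then $Pt_i\sim P't_j$ for some admissible word $P'$.
\end{lemma}

\begin{proof}
By the second move in~\eqref{hurwitz}, a twist $t_i$ can pass any of the four factors, in either direction, at the cost of conjugating that factor by $t_i^{\pm1}$. Carry $t_i$ leftwards in this way up to a chosen factor $Q$. Pass $Q$ by the first move, which turns $t_i$ into $t_{Q(c_i)}$. Then carry the new twist back to the right end by the second move. We can thus apply either transposition $(1\,2)$ or $(2\,3)$ to the index, as often as we wish.
\end{proof}

We now list the lantern relations to be used. The four-holed spheres $S$ and $S'$ give
\begin{equation}\label{L1}
t_1t_2t_3t_4=L:=t_{x_1}t_{x_2}t_{x_3},\qquad
t_1t_2t_3t_4=L':=t_{x'_1}t_{x'_2}t_{x'_3}.
\end{equation}
Here $x_k\subset S$ and $x_k'\subset S'$ both separate $c_k$ and $c_4$ from the other two boundary curves. Put $B_k=t_{x_k}t_{x'_k}$. Curves in $S$ are disjoint from curves in $S'$, so $LL'\sim B_1B_2B_3$.

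Suppose that $c_i,c_j,x_k$ bound a pair of pants in $S$. Then $c_i,c_j,x'_k$ bound one in $S'$. Gluing these two along $c_j$ gives a four-holed sphere. Its boundary consists of $x_k$, $x'_k$ and two parallel copies of $c_i$, and we may take $c_j$ as the first interior curve of its lantern relation. Three choices of $(i,j,k)$ give the lantern relations
\begin{equation}\label{L2}
t_4^2B_3=t_3R_3,\qquad t_4^2B_2=t_2R_2,\qquad t_2^2B_1=t_3R_1,
\end{equation}
where each $R_k$ is a product of two positive twists. We will not need to know the curves of these twists.

\begin{proposition}\label{six}
For $k=1,\ldots,6$ there is a positive factorization $W_k$ such that $X(W_k)$ is minimal and simply connected, with $e=24-k$ and $\sigma=-16+k$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{exchange} to~\eqref{W0} to turn two copies of $t_1$ and two copies of $t_3$ into copies of $t_2$. This gives the first line below, with $P$ admissible. Each later line comes from the preceding one by a single lantern substitution, together with commutations of twists about disjoint curves.
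\begin{align*}
W_0&\sim P\;t_1^2t_2^4t_3^2t_4^8, \\
W_1&=P\;t_1t_2^3t_3t_4^7\;L' && (t_1t_2t_3t_4\to L'),\\
W_2&=P\;t_2^2t_4^6\;B_1B_2B_3 && (t_1t_2t_3t_4\to L),\\
W_3&=P\;t_2^2t_3t_4^4\;B_1B_2R_3 && (t_4^2B_3\to t_3R_3),\\
W_4&=P\;t_2^3t_3t_4^2\;B_1R_2R_3 && (t_4^2B_2\to t_2R_2),\\
W_5&=P\;t_2t_3^2t_4^2\;R_1R_2R_3 && (t_2^2B_1\to t_3R_1).
\end{align*}
Now use Lemma~\ref{exchange} to turn one $t_3$ into $t_1$, and substitute once more:
\begin{align*}
W_5&\sim P'\;t_1t_2t_3t_4^2\;R_1R_2R_3,\\
W_6&=P'\;t_4\;L\,R_1R_2R_3 && (t_1t_2t_3t_4\to L).
\end{align*}

Lemma~\ref{sum} applies to $W_0$. Each substitution lowers $e$ by one, raises $\sigma$ by one and preserves minimality, by Theorem~\ref{quoted}. After each substitution, a boundary curve of the lantern is still a vanishing cycle: this curve is $c_2$ in the fifth step and $c_4$ in the other five. So Lemma~\ref{pi1lantern} gives $G(W_k)=1$ for all $k$.
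\end{proof}

\section{Exotic fibered $4$-manifolds with $b_2^+=3$}\label{S4}

The signature does not determine the parity of the intersection form when $\sigma=-16$. For this case we choose a gluing that makes the form odd.

\begin{lemma}\label{odd}
There is a mapping class $\phi$ as in Lemma~\ref{sum} for which the intersection form of $X(VV^\phi)$ is odd.
\end{lemma}

\begin{proof}
Each of the triples $(c_2,c_3,c_4)$ and $(c_2,c_1,x_1)$ consists of disjoint curves with connected complement. By change of coordinates, some $\phi$ carries the first triple to the second. Then $c_4$ is a vanishing cycle of $V$, while $c_1$ and $x_1$ are vanishing cycles of $V^\phi$.

These three curves bound a pair of pants in the fiber. Capping it off with the three Lefschetz thimbles gives a sphere. Each thimble has framing $-1$ relative to the fiber, so this sphere has square $-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
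Let $X_0$ be the manifold of Lemma~\ref{odd}, and let $X_k=X(W_k)$ for $k=1,\ldots,6$. Each $X_k$ is a minimal, simply connected symplectic $4$-manifold with a genus-$3$ Lefschetz fibration over $\mathbb S^2$. From $e(X_k)=24-k$ and $\sigma(X_k)=-16+k$ we get
\[
b_2^+(X_k)=3,\qquad b_2^-(X_k)=19-k .
\]
The intersection form is odd. For $k=0$ this is Lemma~\ref{odd}, and for $1\le k\le6$ it follows from Rokhlin's theorem, since $16$ does not divide the signature. An odd indefinite unimodular form is diagonalizable. By Freedman's theorem~\cite{Fr}, $X_k$ is therefore homeomorphic to $3\CP^2\#(19-k)\CPb$.

The latter manifold contains a smoothly embedded sphere of square $-1$, and $X_k$ does not. So the two are not diffeomorphic. Taking $k=19-q$ proves the theorem.
\end{proof}

\end{document}
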